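# SU(4)-symmetric Hubbard model at quarter filling: exact results in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the strongly coupled SU(4) Fermi-Hubbard model with one particle per site on the hypercubic lattice as the dimension tends to infinity. The exchange is $J=2t^2/U$ along one axis and $\kappa J$ along the others, with $0<\kappa\le1$. We prove that the ground-state exchange energy per site tends to $-(1+\kappa)J/2$ and that an arbitrarily weak bond modulation dimerizes the ground state completely. We obtain the exact free energy of the two-sublattice antiferromagnet and show that it is bounded by two thermal transitions. The upper one is continuous. The lower one is of first order at exactly $T=J/\ln3$ for $\kappa\le2/5$, and lies between $J/\ln3$ and $J/\ln2$ for every $\kappa$, including the isotropic lattice.

## I. Introduction

Alkaline-earth-like fermions in optical lattices interact independently of their nuclear spin, so four populated spin states realize the SU(4) Hubbard model [1]. With one particle per site, every arrangement with different flavors on neighboring sites minimizes the classical exchange energy. The order is then selected by a competition between zero-point energy and entropy, as was pointed out for three flavors in Ref. [2].

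For four flavors the evidence so far is numerical or semiclassical. Unukovych and Sotnikov [3] applied dynamical mean-field theory (DMFT) to the square lattice. They found a two-sublattice antiferromagnet (AFM-II) below $T\approx1.96\,t^2/U$, and a plaquette-ordered one (AFM-I) whose stability limit is $T\approx0.79\,t^2/U$. Tensor networks instead give a Néel arrangement of two-flavor dimers at $T=0$, both on the square lattice [4] and on the anisotropic cubic lattice [5]. Romen and Läuchli [6] found two-sublattice correlations at high temperature. They left open whether a first-order transition separates this regime from the dimerized one.

In this paper, we prove such a sequence of phases for the quantum model in the limit of high dimension, the limit that motivates DMFT [7]. No ansatz restricts the state. The low-temperature energy gain comes from entangled bonds, which a single-site description misses even in this limit. The main tools are a sharp lower bound on the zero-point energy and an entropy inequality that is saturated by thermal dimers.

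## II. Model and Method

### A. Hamiltonian

We place $n=L^d$ fermions with four flavors on $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L$ divisible by 4:
$$\mathcal H=\mathcal T+UD,\qquad D=\tfrac12\sum_i(n_i-1)^2. \tag{1}$$
The hopping $\mathcal T$ has amplitude $t$ on *axial* bonds, which run along the first axis, and $\sqrt\kappa\,t$ on *transverse* bonds. Each site has $z=2(d-1)$ transverse neighbors. In units $J=2t^2/U=1$ and $k_B=1$, the strong-coupling Hamiltonian is, up to a constant,
$$H=\sum_{e\ \rm axial}P_e+\kappa\sum_{e\ \rm transverse}P_e, \tag{2}$$
where $P_e$ exchanges the flavors on bond $e$.

Limits are taken as $d\to\infty$ and $L\to\infty$ at any relative rate, so the thermodynamic limit may come first. Constants $C,c>0$ do not depend on $d$ or $L$. We write $f_d$ for the free energy per site, $S$ for the von Neumann entropy, and $h_2$ for the binary entropy.

The passage from (1) to (2) is uniform in the volume. Following Ref. [8], split $\mathcal T=\sum_m\mathcal T_m$ with $[D,\mathcal T_m]=m\mathcal T_m$, and put $\mathcal S=\sum_{m\ne0}\mathcal T_m/(mU)$. Taylor's formula gives, in norm,
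$$e^{\mathcal S}\mathcal He^{-\mathcal S}=UD+\mathcal T_0+\tfrac12[\mathcal S,\mathcal T+\mathcal T_0]+O(nz^3t^3/U^2).$$
The commutator is a sum of $O(nz^2)$ Hermitian terms $Y_x$ of size $O(J)$, each on at most three sites. Let $p_x$ project on single occupancy of these sites, and let $J_e$ be the exchange on bond $e$. Then $\mathcal T_0\ge-CztD$ and
$$Y_x\ge p_xY_xp_x-CJ\Big[\frac tU+\frac Ut(1-p_x)\Big],\qquad \sum_xp_xY_xp_x=\sum_ep_eJ_e(P_e-1).$$
For $U\ge Cz^2t$, each site with $n_i\ne1$ therefore costs at least $U/4$ and removes only nonpositive exchange terms. This bounds the partition function from above, and trial states with $D=0$ bound it from below. Apart from the constant, the two free energies per site differ by $O(Jz^3t/U+Te^{-U/4T})$.

Thus all results below on energies, free energies and entropies hold for model (1) when $U/t\ge z^4$. Correlation functions refer to model (2).

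### B. Entropy bounds

We call a site *confined* if its state is supported in a subspace $W\subset\mathbb C^4$, whose dimension we denote by $w$.

**Lemma 1.** Let site $i$ be confined to $W$. Let $X$ be the compression to $W$ of $\sum_{j\in N}P_{ij}$, where $N$ is any set of other sites, and let $l\notin N$ be a further site. In every state,

- (a) $\langle X\rangle\ge1-w$;
- (b) $S(i|N)-(\ln2)\langle X\rangle\le(w-1)\ln2$;
- (c) $S(i|l,N)-(\ln3)\langle P_{il}\rangle-\ln(8/5)\,\langle X\rangle\le(w-1)\ln2$.

The inequalities remain true if the coefficient of any bond is reduced toward zero.

Part (a) is the known star bound (see, e.g., Ref. [9]).

*Proof.* The operator $X$ commutes with the projectors onto $W$ at the sites of $N$, and sites outside $W$ drop out. Decompose the remaining sites into U($w$) representations $\mu$. Then $X$ is a Jucys-Murphy element, with eigenvalues among $\lambda_r=\mu_r-r+1$, $1\le r\le w$. This gives (a).

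By Weyl's dimension formula,
$$\operatorname{tr}_i g(X)=\sum_ra_rg(\lambda_r),\qquad a_r=\prod_{r'\ne r}\frac{\lambda_r-\lambda_{r'}+1}{\lambda_r-\lambda_{r'}}\ge0 .$$
Partial fractions give
$$1-\sum_r\frac{a_r}{\lambda_r+w}=\prod_r\frac{\lambda_r+w-1}{\lambda_r+w}\ge0.$$
Since $\lambda_r+w$ is a positive integer,
$$\operatorname{tr}_ie^{-xX}\le\zeta_w(x):=\max_{k=1,2,\dots}k\,e^{x(w-k)}. \tag{3}$$
For a state with marginal $\omega_N$, the Gibbs variational principle gives
$$S(i|N)-\langle Y\rangle\le\ln\operatorname{tr}e^{\ln\omega_N-Y}$$
for every Hermitian $Y$. The Golden-Thompson inequality and $\zeta_w(\ln2)=2^{w-1}$ now give (b).

Part (c) is trivial for $w=1$. Otherwise set $\beta=\ln3$ and $x=\ln(8/5)$. We use Lieb's triple-matrix inequality in the form [10]
$$\operatorname{tr}e^{H_1+H_2+H_3}\le\int\!\frac{\pi\,d\xi}{2(1+\cosh\pi\xi)}\operatorname{tr}\big[e^{H_1}e^{\frac{1+i\xi}2H_2}e^{H_3}e^{\frac{1-i\xi}2H_2}\big],$$
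with $H_1=\ln\omega_{lN}$, $H_2=-\beta P_{il}$ and $H_3=-xX$. It suffices to show that the $\xi$-average $O$ of $\operatorname{tr}_i[V_\xi e^{-xX}V_\xi^\dagger]$, where $V_\xi=e^{-(1+i\xi)\beta P_{il}/2}$, is at most $2^{w-1}$.

If $l$ lies outside $W$, this follows from (3), because $\zeta_2(x)=2$, $\zeta_3(x)=3.2$ and $\zeta_4(x)=5.12$. If $l$ lies inside $W$, expand $V_\xi$ in $1$ and $P_{il}$. The average of $\cos\beta\xi$ is $\beta/\sinh\beta$, so
$$O=A\operatorname{tr}_ie^{-xX}+\gamma_we^{-xX_l},\qquad A=\tfrac56+\tfrac38\ln3,\qquad \gamma_w=w\big(\tfrac53-A\big)-\tfrac43 .$$
Here $X_l$ is $X$ with $i$ replaced by $l$, and $1.245<A<5/4$.

- For $w=4$, $\gamma_4<0.36$, so $O\le6.4+0.36\,(8/5)^3<8$.
- For $w=3$, $\gamma_3<0$, so $O\le4$.
- For $w=2$, put $\ell=\mu_1-\mu_2$ and $g_r=e^{-x\lambda_r}$. Then $g_1\le(5/8)^\ell$ and $g_1\le g_2\le8/5$. We have $O\le A(a_1g_1+a_2g_2)-(2A-2)g_1$, which increases with $A$. Setting $A=5/4$ gives
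$$O\le\frac{(2+3\ell/4)g_1+(5\ell/4)g_2}{\ell+1}\le2 .$$

For reduced coefficients, discard the bonds with $\langle P\rangle>0$ and raise the other coefficients to their full values. By strong subadditivity, dropping the discarded sites from the conditioning can only raise the conditional entropy. If $l$ is discarded, use (b). ∎

Now let every site of a subset $\Lambda'$ be confined, and let $H_{\Lambda'}$ contain the bonds inside it. Part (a) gives
$$\langle H_{\Lambda'}\rangle\ge-\tfrac12\sum_i(w_i-1). \tag{4}$$
Order the sites lexicographically and bound $S$ by the sum of the entropies conditioned on earlier neighbors, as in Ref. [11]. Each site has at most one earlier axial neighbor, apart from the $n/L$ bonds that close the axial rings. Parts (b) and (c) give
$$S-\beta\langle H_{\Lambda'}\rangle\le\ln2\sum_i(w_i-1)+\beta n/L \tag{5}$$
whenever $1/\beta\ge T_*$, where
$$T_*=\min\Big\{\frac1{\ln2},\ \max\Big[\frac1{\ln3},\frac\kappa{\ln(8/5)}\Big]\Big\}.$$

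### C. Conditioning on a sparse set

Measuring a few sites weakens the correlations among the others [12,13]. We need a version that remains accurate for rarely occupied flavors. It follows from using a log-determinant in place of the usual entropy.

**Lemma 2.** Given a state $\omega$, depolarize each site with probability $z^{-2}$. Then measure and discard each site independently with a suitable probability $\delta\le1/\ln z$. Let $\omega'$ be the conditional state on the remaining set $\Lambda'$, with one-site marginals $\rho_i$. Then
$$\mathbb E\langle H_{\Lambda'}\rangle_{\omega'}=(1-\delta)^2\langle H\rangle_\omega+o(n),\qquad S(\omega)\le\mathbb ES(\omega')+o(n).$$
Moreover, there are numbers $c_{ij}=c_{ji}$ with $\mathbb E\sum_{i\ne j}c_{ij}^2\le Kn$, where $K=C\ln^2z$, such that
$$|\operatorname{Cov}(|a\rangle\langle b|_i,O_j)|\le c_{ij}\|O_j\|\sqrt{\langle a|\rho_i|a\rangle\langle b|\rho_i|b\rangle} \tag{6}$$
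for all vectors $a,b$ and all operators $O_j$ on site $j$.

*Proof.* Fix an informationally complete one-site measurement with finitely many elements, each at least $c\mathbb 1$. The energy relation is immediate. Depolarization does not lower the entropy, and each measured site lowers it by at most $C$ on average.

Measuring one more site $j$ turns $\rho_i$ into $\rho_i^{1/2}(1+\Delta)\rho_i^{1/2}$, where $\mathbb E\Delta=0$ and $-1<\Delta\le1/c$. On this range $\ln(1+u)\le u-c'u^2$ with $c'>0$. Hence the mean of $\ln\det\rho_i$ drops by at least $c'v_{ij}$, where $v_{ij}=\mathbb E\operatorname{tr}\Delta^2$. Expanding $O_j$ in the measurement elements gives (6) with $c_{ij}^2=C(v_{ij}+v_{ji})$.

Let $\Phi(\delta)=\sum_i\mathbb E\ln\det\rho_i$, with site $i$ left unmeasured in the $i$th term. Differentiating the product measure gives $-\Phi'(\delta)\ge c\,\mathbb E\sum c_{ij}^2$. Depolarization ensures $\rho_i\ge1/(4z^2)$, so $-Cn\ln z\le\Phi\le0$. Some $\delta\le1/\ln z$ therefore has $-\Phi'(\delta)\le Cn\ln^2z$. ∎

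### D. Zero-point energy

**Lemma 3.** Suppose that $\langle H\rangle_\omega\le Cn$. There is a random state $\omega''$ on a random set $\Lambda''$, with all sites confined, such that
$$\mathbb E|\Lambda\setminus\Lambda''|=o(n),\qquad \mathbb E\sum_{i\in\Lambda''}w_i\le2n+o(n),\qquad S(\omega)\le\mathbb ES(\omega'')+o(n),$$
$$\langle H\rangle_\omega\ge\mathbb E\Big[\langle H_{\Lambda''}\rangle_{\omega''}-\frac\kappa4\sum_{i\in\Lambda''}(4-w_i)\Big]-o(n). \tag{7}$$

*Proof.* By Lemma 1(a), $\langle H\rangle_\omega\ge-3n/2$. Passing to $\omega'$ therefore changes the mean energy by $o(n)$.

*Step 1: an a priori bound.* For a transverse bond $e=ij$, let $a,b$ run over eigenvectors of $\rho_i$ and $\bar a,\bar b$ over those of $\rho_j$, with eigenvalues $p$. Then
$$P_e=\sum\langle\bar b|a\rangle\langle b|\bar a\rangle\;|b\rangle\langle a|\otimes|\bar b\rangle\langle\bar a| . \tag{8}$$
Put $u_e=\operatorname{tr}\rho_i\rho_j$. Both $p_ap_{\bar b}|\langle\bar b|a\rangle|^2$ and $p_bp_{\bar a}|\langle b|\bar a\rangle|^2$ are at most $u_e$. Applying (6) from either end, the covariance of each term in (8) is at most
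$$c_e\sqrt{u_e}\,\min\Big\{\frac{p_a}{p_{\bar a}},\frac{p_{\bar a}}{p_a},\frac{p_b}{p_{\bar b}},\frac{p_{\bar b}}{p_b}\Big\}^{1/2}. \tag{9}$$
In particular, $\langle P_e\rangle\ge u_e/2-Cc_e^2$. Summing over transverse bonds gives
$$\mathbb E\sum_eu_e\le CKn. \tag{10}$$

*Step 2: a gap in the occupancies.* Put $\epsilon=K^{-3}$. Among the intervals $(\epsilon^{k+1},\epsilon^k)$ with $1\le k\le\sqrt{\ln z}$, one contains eigenvalues of only $O(n/\sqrt{\ln z})$ sites. Call it $(\epsilon\eta,\eta)$, so that $z^{-o(1)}\le\eta\le\epsilon$, and delete those sites. Each deletion raises the energy by at most 3, by Lemma 1(a), and lowers the entropy by at most $\ln4$.

On the remaining sites, call an eigenvector *occupied* if $p\ge\eta$ and *rare* otherwise. The occupied vectors span $W_i$, with projector $\Pi_i$. Put $Q_i=1-\Pi_i$, so that $q_i=\langle Q_i\rangle\le3\epsilon$.

In (8), suppose that $(a,\bar a)$ or $(b,\bar b)$ consists of one occupied and one rare vector. By (9), that term has covariance at most $c_e\sqrt{\epsilon u_e}$. These errors sum to $O(\sqrt\epsilon Kn)=o(n)$ in expectation. Up to them,
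$$\begin{aligned}\langle P_e\rangle={}&\langle\Pi_i\Pi_jP_e\Pi_i\Pi_j\rangle+\langle Q_iQ_jP_eQ_iQ_j\rangle\\&+\operatorname{tr}(Q_i\rho_i\,\Pi_j\rho_j)+\operatorname{tr}(\Pi_i\rho_i\,Q_j\rho_j)+2\operatorname{Re}\langle Q_iQ_jP_e\Pi_i\Pi_j\rangle,\end{aligned} \tag{11}$$
where the traces are over $\mathbb C^4$. The second terms sum to at least $-\frac32\sum_iq_i=-o(n)$, by Lemma 1(a) in each joint eigenspace of the $Q_j$.

*Step 3: pair fluctuations.* Summed over transverse bonds, the second line of (11) equals
$$\sum_i\sum_{b\ \rm rare}\big(p_bh_{ib}+\operatorname{Re}\langle B_{ib}\rangle\big).$$
Here, with $j$ running over the transverse neighbors of $i$,
$$h_{ib}=\sum_j\ell_j,\qquad \ell_j=\langle b|\Pi_j\rho_j|b\rangle,$$
$$B_{ib}=\sum_{a\ \rm occupied}|b\rangle\langle a|\otimes G_a^\dagger,\qquad G_a=\sum_jg_{ja},\qquad g_{ja}=\Pi_j|b\rangle\langle a|Q_j .$$
Cauchy-Schwarz gives $|\langle B_{ib}\rangle|^2\le p_b\langle B_{ib}^\dagger B_{ib}\rangle$, and
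$$B_{ib}^\dagger B_{ib}=\sum_{a,a'}|a'\rangle\langle a|\otimes\Big(\sum_jg_{ja'}g_{ja}^\dagger+G_a^\dagger G_{a'}-\sum_jg_{ja}^\dagger g_{ja'}\Big). \tag{12}$$
The first part is at most $\sum_j\mathbb 1\otimes\Pi_j|b\rangle\langle b|\Pi_j$, whose expectation is $h_{ib}$.

For the other two parts, note that $\|g_{ja}\|^2\le\langle b|\Pi_j|b\rangle\le\ell_j/\eta$ and $Q_j\rho_j\le\epsilon\eta$. Hence $\langle g_{ja}^\dagger g_{ja}\rangle\le\epsilon\ell_j$. Also $\langle g_{ja}\rangle=0$, so (6) gives, for $j\ne k$,
$$|\langle g_{ja}^\dagger g_{ka}\rangle|\le c_{jk}\sqrt{\epsilon\,\ell_j\ell_k}.$$
Let $C_i^2$ be the sum of $c_{jk}^2$ over distinct neighbors $j,k$ of $i$. Then $\langle G_a^\dagger G_a\rangle\le(\epsilon+\sqrt\epsilon\,C_i)h_{ib}$. Applying Cauchy-Schwarz to the last two parts of (12), we obtain
$$\langle B_{ib}^\dagger B_{ib}\rangle\le(1+\epsilon_i)h_{ib},\qquad\epsilon_i=C\sqrt\epsilon\,(1+C_i).$$
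Completing the square gives
$$p_bh_{ib}+\operatorname{Re}\langle B_{ib}\rangle\ge-(1+\epsilon_i)/4 .$$
Two sites have at most two common neighbors, so $\mathbb E\sum_iC_i^2\le2Kn$ and $\mathbb E\sum_i\epsilon_i=o(n)$. Each site has $4-w_i$ rare vectors, which yields the last term of (7).

*Step 4: dimensions and confinement.* If $w_i+w_j>4$, then $W_i$ and $W_j$ intersect, and $u_e\ge\eta^2$. By (10), only $nz^{o(1)}$ transverse bonds are of this kind on average. Summing $w_i+w_j\le4$ over the others gives $\mathbb E\sum_iw_i\le2n+o(n)$.

Finally, measure every $\Pi_i$ and discard the sites found outside $W_i$. This defines $\omega''$. The mean entropy loss is at most $\sum_i[h_2(q_i)+q_i\ln4]=o(n)$. The mean energy of a bond becomes the first term of (11). On an axial bond this differs from $\langle P_e\rangle$ by $O(\sqrt\epsilon)$. ∎

### E. Trial states

Let $\mathcal M$ be the set of axial bonds $(i,i+e_1)$ with $i_1$ even.

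**Lemma 4.** We have $\limsup f_d(T)\le\min\{f_{\rm I},f_{\rm II}\}$, where
$$f_{\rm I}=-\frac\kappa2-\frac T2\ln\big(e^{1/T}+3e^{-1/T}\big),\qquad f_{\rm II}=-\frac\kappa2-T\ln2 .$$

*Proof.* Write $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$ with Pauli matrices $\tau$ and $\sigma$, so that $P=P^\tau P^\sigma$. Consider two states.

- State II has $\tau_i^z=(-1)^{i_1+\dots+i_d}$ and maximally mixed $\sigma$.
- State I has $\tau_i^z=(-1)^{\lfloor i_1/2\rfloor+i_2+\dots+i_d}$. On each bond of $\mathcal M$, the $\sigma$ spins are in the Gibbs state of $P^\sigma$.

Bonds with opposite $\tau^z$ have zero energy, so the free energies per site are $f_{\rm II}+\kappa/2$ and $f_{\rm I}+\kappa/2$.

We add zero-point fluctuations with layers of commuting gates, in the spirit of Ref. [14]. Apply $V=V_3V_2V_1V_0$, where
$$V_\alpha=\exp\Big(i\theta\sum_{ij\ \rm transverse}\tau_i^x\tau_j^y\sigma_i^\alpha\sigma_j^\alpha\Big),\qquad\theta=-\frac1{2z},\qquad\sigma^0=1,$$
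and $i$ is the end with $\tau^z=+1$. The entropy is unchanged.

Expand $V^\dagger P_eV$ in nested commutators. The gates within a layer commute, so every chosen bond must touch the support present at the start of that layer. Terms with $k_\alpha$ bonds in layer $\alpha$ thus have total norm at most $\prod_\alpha s_\alpha^{k_\alpha}/k_\alpha!$, where $s_\alpha$ is 2 plus the number of bonds chosen in earlier layers. This majorant is summable against every power of $k=\sum_\alpha k_\alpha$.

Call a chosen bond a *repeat* if its axis was already used by $e$ or by an earlier choice. At most $2k$ of the $z$ bonds at a site are repeats. Hence terms with at least one repeat sum to $O(1/z)$, and terms with at least two sum to $O(1/z^2)$.

Each gate flips $\tau^z$ at both ends. A term therefore has zero expectation unless its bonds, with $e$ added if necessary, form a multigraph with even degrees. Since $L$ is even, such a multigraph uses every axis an even number of times. All surviving terms with $k\ge1$ then have a repeat, and those with $k\ge3$ have two. In particular, axial bond energies change by $O(1/z)$.

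For transverse $e$, two kinds of terms remain up to $O(1/z^2)$:

- The bond $e$ taken once contributes $4\theta$, because $\sum_\alpha\sigma_i^\alpha\sigma_j^\alpha=2P^\sigma$.
- An adjacent bond taken twice contributes only if both choices lie in the same layer, since its outer $\sigma$ spin is maximally mixed and independent of those on $e$. It flips one $\tau^z$ on $e$ and contributes $\theta^2\langle P^\sigma\rangle=\theta^2/2$. There are $2(z-1)$ such bonds and four layers.

Thus $\langle P_e\rangle=4\theta+4z\theta^2+O(z^{-2})=-1/z+O(z^{-2})$. The $nz/2$ transverse bonds give $-\kappa/2+o(1)$ per site. ∎

## III. Results

### A. Ground state and dimerization

**Theorem 1.** The ground-state energy per site of $H$ tends to $-(1+\kappa)/2$. If the bonds of $\mathcal M$ are strengthened by any fixed amount, then in every ground state the mean of $\langle P_e\rangle$ tends to $-1$ on $\mathcal M$ and to $0$ on the other axial bonds.

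*Proof.* Give the two classes of axial bonds couplings $J_1$ (on $\mathcal M$) and $J_2$, with $J_1\ge\max(J_2,\kappa)$ and $J_2\ge0$. Lemmas 3 and 4 extend to these couplings without change, and the right side of (4) is multiplied by $J_1$. The energy is therefore at least
$$-\mathbb E\sum_i\Big[\frac{J_1}2(w_i-1)+\frac\kappa4(4-w_i)\Big]-o(n).$$
The bracket is affine and increasing in $w_i$, whose mean is at most $2+o(1)$. So the energy per site is at least $-(J_1+\kappa)/2-o(1)$. State I at $T=0$ attains this value.

The energy is concave in $(J_1,J_2)$, so its derivatives converge for $J_1>1=J_2$. These derivatives are half the mean bond energies. ∎

On the isotropic lattice the limit is $-J$, and state I is the $d$-dimensional form of the pattern found in Refs. [4,5].

Theorem 1 excludes ground states in which each site carries one flavor with probability $1-O(z^{-a})$ for some $a>0$. Since $\eta\ge z^{-o(1)}$, Markov's inequality gives $w_i=1$ on all but $o(n)$ sites of such a state. By (4) and (7), its energy per site is then at least $-3\kappa/4-o(1)$.

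### B. Phase diagram and order parameter

We first consider temperatures of order $J$.

**Theorem 2.** For every $T\ge T_*$,
$$\lim f_d(T)=-\kappa/2-T\ln2 .$$
Every limit point of the functions $f_d$ equals this expression precisely on a half-line $T\ge T_{c1}$, where
$$1/\ln3\le T_{c1}\le T_*\le1/\ln2 .$$
For $\kappa\le2/5$, $T_{c1}=1/\ln3$ and the transition is of first order, with latent heat per site between $1/4$ and $1/2$.

*Proof.* Since $f_d\le0$, the Gibbs state has $\langle H\rangle\le nT\ln4$, and Lemma 3 applies. For $T=1/\beta\ge T_*$, Eqs. (5) and (7) give
$$-\beta nf_d\le\mathbb E\sum_i\Big[(w_i-1)\ln2+\frac{\beta\kappa}4(4-w_i)\Big]+o(n).$$
The bracket is again affine and increasing in $w_i$, so $\liminf f_d\ge f_{\rm II}$. Lemma 4 gives the reverse inequality.

For $T<1/\ln3$ we have $e^{1/T}+3e^{-1/T}>4$, and hence $f_{\rm I}<f_{\rm II}$. Concavity in $T$ now gives the half-line and the bounds on $T_{c1}$.

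If $\kappa\le2/5$, then $3^\kappa<8/5$, so $T_*=1/\ln3$. The limiting free energy equals $f_{\rm II}$ above this point and is at most $f_{\rm I}$ below it. The two functions cross there with different slopes. On a dimer of state I, $\langle P\rangle=-1/2$ at this temperature, so the energy per site jumps by at least $1/4$. Theorem 1 limits the jump to $1/2$. ∎

The upper transition occurs on the much larger scale $T_{c2}=\kappa z/4$.

**Theorem 3.** Let $T=\vartheta T_{c2}$ with $\vartheta>0$ fixed, and let $m$ be the largest solution of $m=\tanh(m/\vartheta)$. Then
$$\frac{f_d}T\to\frac{1-m^2}{2\vartheta}-\ln2-h_2\Big(\frac{1+m}2\Big). \tag{13}$$
For $y=e_2+\dots+e_{\ell+1}$ with fixed $\ell\ge1$,
$$\langle P_{0,y}\rangle\to\frac{1+(-1)^\ell m^2}4 . \tag{14}$$
Equation (14) also holds with $m=1$ at every fixed $T>T_*$.

*Proof.* Put $\nu=4/\vartheta$ and
$$g(\rho,\rho')=\nu\operatorname{tr}\rho\rho'-S(\rho)-S(\rho').$$
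Apply Lemma 2 to the Gibbs state. The bond covariances sum to $O(n\sqrt{zK})=o(nT)$, and the axial bonds contribute $O(n)$. Subadditivity of the entropy gives
$$nf_d/T\ge z^{-1}\,\mathbb E\sum_{ij\ \rm transverse}g(\rho_i,\rho_j)-o(n).$$
Two-sublattice product states give the matching upper bound, so $f_d/T\to\frac12\min g$.

By von Neumann's trace inequality, minimizers of $g$ commute. Let their eigenvalues be $p_a$ and $q_a$. For any $R>0$, $g$ equals $\sum_a\varphi(p_a,q_a)$ plus a constant, where
$$\varphi(p,q)=\nu pq+p\ln p+q\ln q-(1+\ln R)(p+q).$$
This function attains its minimum in the open quadrant, at a solution of $p=Re^{-\nu q}$, $q=Re^{-\nu p}$. A solution with $p/q=e^{2v}\ne1$ satisfies
$$\ln(\nu R)=\ln(v/\sinh v)+v\coth v .$$
For $v>0$ the right side increases from 1, with derivative $1/v-v/\sinh^2v>0$. So for $\nu R\le e$ only the diagonal solution exists. For $\nu R>e$ there is exactly one further mirror pair, and the diagonal solution is a saddle because $\nu p>1$.

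Choose $R$ so that $(p,q)=(1+m,1-m)/4$ is a solution. This point and its mirror image are then the only minima of $\varphi$. For $m>0$, normalization requires two of each. The minimizers of $g$ are therefore
$$\rho=(1+m\Gamma)/4,\qquad\rho'=(1-m\Gamma)/4, \tag{15}$$
with $\Gamma$ Hermitian, $\Gamma^2=1$ and $\operatorname{tr}\Gamma=0$. This proves (13).

By compactness, $(\rho_i,\rho_j)$ is within $o(1)$ of a pair (15) on all but a vanishing fraction of transverse bonds. Along a random path with $\ell$ distinct transverse axes, $\Gamma$ therefore alternates in sign with high probability. The mean covariance between the endpoints is $O(\sqrt{K/z})$. By lattice symmetry all such paths have the same Gibbs expectation, which gives (14).

At fixed $T>T_*$, Theorem 2 and concavity show that the entropy per site tends to $\ln2$. By (10), the mean of $u_e$ tends to zero. Orthogonal density matrices obey $S(\rho)+S(\rho')\le2\ln2$, with equality only for (15) with $m=1$. The same path argument applies. ∎

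The minimization of $g$ also applies to the square lattice. On any regular bipartite lattice with uniform exchange, the product-state free energy is a sum of $g$ over bonds. Its global minimum is thus the AFM-II state at every positive temperature below the ordering point. For coordination number 4 this point is $T=J=2t^2/U$, close to the fitted $1.96\,t^2/U$ of Ref. [3]. Product states give no lower equilibrium transition. This is consistent with Ref. [3] identifying its lower line only as the upper edge of a possible hysteresis region.

### C. Entropy analysis

The entropy per particle $s$ is the natural control parameter for cold atoms. Derivatives of concave functions converge wherever the limit is differentiable, and $s$ increases with $T$. Theorems 2 and 3 therefore give the following limits.

| Temperature | Entropy per particle |
|---|---|
| $T\ge T_{c2}$ | $\ln4$ |
| $T=\vartheta T_{c2}$, $0<\vartheta<1$ | $\ln2+h_2[(1+m)/2]$ |
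| $T_{c1}<T\ll T_{c2}$ | $\ln2$ |
| $T<T_{c1}$ | below $\ln2$; at most $\ln2-\frac14\ln3\approx0.418$ if $\kappa\le2/5$ |

Two-sublattice order sets in at $s=\ln4\approx1.39$, compared with the DMFT maximum of about $1.3$ [3]. Crossing the lower transition requires $s<\ln2$. For $\kappa\le2/5$, an isentrope with $0.42<s<\ln2$ stays at the coexistence temperature $J/\ln3$.

## IV. Conclusion

We proved that the strongly coupled SU(4) Hubbard model at quarter filling has two thermal transitions in the limit of high dimension. The two-sublattice antiferromagnet between them is determined exactly, including its zero-point energy. The ground-state energy is attained by Néel-ordered dimers and lies strictly below that of states with nearly pure flavors on every site. For transverse hopping up to $\sqrt{2/5}\,t\approx0.63\,t$, the lower transition is of first order at $T=2t^2/(U\ln3)$. In this limit, that settles the question raised in Ref. [6].

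Several points are not settled.

- For $\kappa>\ln(8/5)/\ln3\approx0.43$, including the isotropic lattice, we only bracket $T_{c1}$ and do not determine the order of the transition. We conjecture that it remains of first order at $J/\ln3$.
- For $0<T<T_{c1}$, we show that dimers lower the free energy, but not that state I is optimal.
- Theorem 1 does not assert a unique pattern in the absence of a modulation.
- All statements concern $d\to\infty$, and none establishes long-range order in two or three dimensions.

For finite dimensions, the results suggest that calculations of the lower transition should treat at least one bond exactly, for instance with cluster extensions of DMFT.
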